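\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\hX}{\widehat X}
\newcommand{\tC}{\widetilde C}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Convexity of hyperbolicity domains in real Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

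\begin{abstract}
The linear spaces with respect to which a real projective variety is hyperbolic form an open subset of a Grassmannian. Its connected components generalize G\aa rding's hyperbolicity cones. Shamovich and Vinnikov asked whether they are extendably convex, that is, cut out by convex sets of the Pl\"ucker space. We answer this question in every dimension and codimension. The answer is yes for finite sets, hypersurfaces and curves in $\PP^3$, and no in all other cases. It is already negative for a smooth elliptic quintic in $\PP^4$.

We also prove two substitutes for G\aa rding's theorem. Each component is a connected component of the section of the Grassmannian by an explicit convex cone. If the real locus is smooth, or the dimension is at most $2$, or the codimension is at most $4$, then the variety is hyperbolic with respect to every plane in the convex hull of a component.
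\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic polynomials come from the theory of linear partial differential equations. Their basic property is G\aa rding's convexity theorem \cite{Gar59}: if a real homogeneous polynomial $P$ is hyperbolic in a direction $e$, then the connected component of $e$ in $\{P\neq0\}$ is a convex cone, and $P$ is hyperbolic in each direction of this cone. Shamovich--Vinnikov \cite{SV18} extended hyperbolicity to varieties of any codimension; see \cite{KV19,KS20,RVY21} for later developments. The cone is then replaced by a domain in a Grassmannian.

This paper has two aims. One is to answer the question, left open in \cite{SV18}, of whether these domains are convex in the sense of Busemann. The other is to determine what remains of G\aa rding's theorem when they are not. Our approach comes from Galiay's study of domains in flag manifolds by means of chains of photons \cite{Gal26}.

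\subsection{Hyperbolic varieties and their domains}
Throughout, $E=\R^{d+1}$ and $X\subset\PP(E_\C)=\PP^d$ is a reduced real subvariety of pure dimension $k$, codimension $\ell=d-k\geq1$ and degree $n$. We write $\hX\subset E_\C$ for the cone over $X$.

The variety $X$ is \emph{hyperbolic} with respect to an $\ell$-plane $V\subset E$ if $V_\C\cap\hX=\{0\}$ and if, for every real $(\ell+1)$-plane $U\supset V$, all points of $X\cap\PP(U_\C)$ are real. We then call $V$ a \emph{center} of $X$. The \emph{hyperbolicity domain} $C(V)$ is the connected component of $V$ in the set of real $\ell$-planes $W$ such that $W_\C\cap\hX=\{0\}$. All its elements are centers (Fact~\ref{f:SV}).

Let $\D\subset\Lambda^\ell E$ be the set of nonzero decomposable vectors. Vectors $v,w\in\D$ will always represent the planes $V,W$. We denote by $\tC(v)$ the connected component of $v$ in the preimage of $C(V)$ in $\D$. Following Busemann \cite{Bus61}, the domain $C(V)$ is \emph{extendably convex} if $\tC(v)$ is the intersection of $\D$ with a convex set, or equivalently if
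\[
\conv\tC(v)\cap\D=\tC(v).
\]

\begin{question}[{\cite[Introduction]{SV18}}]\label{q:SV}
Is every hyperbolicity domain extendably convex?
\end{question}

\subsection{Extendable convexity}
We settle Question~\ref{q:SV} for each pair $(k,d)$.

\begin{thm}\label{t:main}
Let $0\leq k<d$.
\begin{enumerate}
\item \textup{(Cor.~\ref{c:yes})} If $k=0$, $k=d-1$ or $(k,d)=(1,3)$, then all hyperbolicity domains of $k$-dimensional varieties in $\PP^d$ are extendably convex.
\item \textup{(Sect.~\ref{s:end})} For any other pair $(k,d)$, some $k$-dimensional variety in $\PP^d$ has a hyperbolicity domain that is not extendably convex. If $\ell\geq3$, the variety can be chosen irreducible.
\item \textup{(Prop.~\ref{p:ell})} For every $d\geq4$, there is a smooth elliptic normal curve in $\PP^d$ with a hyperbolicity domain whose convex hull meets at least $\lfloor (d+1)/2\rfloor$ distinct hyperbolicity domains.
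\end{enumerate}
\end{thm}

The case $k=d-1$ is G\aa rding's theorem, and the case $k=0$ is elementary. Shamovich--Vinnikov proved in general a weaker property, slice-convexity. They also proved that the set of \emph{all} centers of an irreducible curve is given by a linear matrix inequality in Pl\"ucker coordinates. Such inequalities exist for reciprocal linear spaces \cite{KV19}, and are related to Ulrich sheaves in \cite{KS20}. They are not available in general, even for hypersurfaces \cite{Bra11}.

Kummer--Shaw \cite{KSh20} and Orevkov \cite{Ore18} showed that an irreducible curve can have several hyperbolicity domains, answering a second question of \cite{SV18}. This does not decide Question~\ref{q:SV}. Orevkov's curve lies in $\PP^3$, so each of its domains is extendably convex by Theorem~\ref{t:main}.(1).

\subsection{What remains of G\aa rding's theorem}
A $(k+1)$-plane $T\subset E$ with orthonormal basis $(t_i)$ defines, up to sign, a linear form
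\[
\tau_T(w)=t_0\wedge\dots\wedge t_k\wedge w\in\Lambda^{d+1}E\simeq\R
\]
on $\Lambda^\ell E$. It vanishes at $w\in\D$ exactly when $W\cap T\neq\{0\}$.

Fix a center $V$. If $T$ is the tangent plane to $\hX(\R)$ at a smooth point $p\neq0$ of $\hX$, then $\tau_T(v)\neq0$ (Lemma~\ref{l:cone}), and we choose the sign so that $\tau_T(v)>0$. Let $\T$ be the closure of the set of these forms. It is compact, so
\[
K(v):=\{w\in\Lambda^\ell E\mid \tau(w)>0\ \text{ for all }\tau\in\T\}
\]
is an open convex cone.

\begin{thm}\label{t:comp}
For every $X$ and every center $V$, the set $\tC(v)$ is a connected component of $K(v)\cap\D$.
\end{thm}

In particular, hyperbolicity domains are dually convex in the sense of Zimmer \cite{Zim18}. By Theorem~\ref{t:main}, the convex hull of a domain may contain planes outside that domain. The next result shows that, in many cases, these planes are still centers.

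\begin{thm}\label{t:hull}
Let $V$ be a center of $X$. Assume that one of the following conditions holds:
\begin{enumerate}
\item every real point of $X$ is a smooth point;
\item $k\leq2$;
\item $\ell\leq4$.
\end{enumerate}
Then every decomposable vector of $\conv\tC(v)$ represents a center of $X$. If \textup{(1)} holds and $k\geq2$, the same is true of every decomposable vector of $K(v)$.
\end{thm}

This covers all varieties in $\PP^d$ for $d\leq7$, and uses no determinantal representation. We do not know whether the conclusion holds for varieties with real singular points when $k\geq3$ and $\ell\geq5$.

\subsection{Photons}
The projective lines contained in a Pl\"ucker-embedded Grassmannian are called \emph{photons}. Chains of photons were used by van Limbeek--Zimmer \cite{LZ19} to define Kobayashi metrics. Galiay \cite[Sect.~10.2]{Gal26} uses them to prove that a proper domain lies in the interior of its convex hull, and that a proper dually convex domain is a connected component of the section of this hull by the flag manifold.

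Theorem~\ref{t:comp} follows her scheme. The point is to find supporting Schubert hypersurfaces, and we obtain them from the real tangent planes of $X$. For curves in $\PP^3$, every plane of the convex hull lies on a photon that meets the domain, and this gives extendable convexity. In larger Grassmannians no such photon need exist.

\subsection{Organization of the paper}
Section~\ref{s:prelim} contains reminders on photons and on hyperbolicity. In Section~\ref{s:tangent} we prove Theorems~\ref{t:comp} and~\ref{t:main}.(1). The counterexamples are constructed in Section~\ref{s:counter}, and Theorem~\ref{t:hull} is proved in Section~\ref{s:hull}.

\section{Photons and hyperbolic varieties}\label{s:prelim}

\subsection{Chains of photons}
A \emph{photon segment} is a segment of the form $\{\eta\wedge u\mid u\in[u_0,u_1]\}$ contained in $\D$, where $\eta\in\Lambda^{\ell-1}E$ is decomposable. The following lemma is the argument of \cite[Sect.~10.2]{Gal26}, which we need for domains that may not be proper.

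\begin{lem}\label{l:chain}
Let $\Omega\subset\D$ be nonempty, open and connected.
\begin{enumerate}
\item Any two points of $\Omega$ are joined by a chain of photon segments in $\Omega$.
\item A nonzero linear form that is nonnegative on $\Omega$ is positive on $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u_1\wedge\dots\wedge u_\ell\in\Omega$. The products $u_1'\wedge\dots\wedge u_\ell'$ with $u_i'$ close to $u_i$ form a neighborhood of this point in $\D$. Each of them is reached by moving one factor at a time. Thus the classes of points joined by chains are open, which gives (1).

Suppose that $\tau\geq0$ on $\Omega$ and $\tau(w)=0$ for some $w\in\Omega$. A photon segment of $\Omega$ ending at $w$ can be prolonged past $w$ inside $\Omega$. On the longer segment, $\tau$ is affine and nonnegative with an interior zero, so it vanishes. By (1), $\tau$ vanishes on $\Omega$. The multilinear form $\tau(u_1\wedge\dots\wedge u_\ell)$ then vanishes on an open set, so $\tau=0$.
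\end{proof}

\subsection{Linear projections}
For a real $\ell$-plane $W$, let $\pi_W:E_\C\to E_\C/W_\C$ be the projection. For $p\in\hX$, let $m(p)$ be the multiplicity of $\hX$ at $p$. Let $Z_p$ be its tangent cone, that is, the set of limit points of $(\hX-p)/t$ as $t\to0^+$. It is an algebraic cone of pure dimension $k+1$. We use the following standard results; see \cite[\S\S8, 11]{Chi89} for (1) and (2), and \cite[Ex.~8.4.2]{Ful98} for (3).

\begin{fact}\label{f:std}\
\begin{enumerate}
\item If $W_\C\cap\hX=\{0\}$, then $\pi_W|_{\hX}$ is finite and open. Its fibers have $n$ points, counted with local degrees.
\item If $W_\C\cap Z_p=\{0\}$, then near $p$ the map $\pi_W|_{\hX}$ is a finite open branched covering of degree $m(p)$.
\item \textup{(B\'ezout)} The intersection of $X$ with a linear space has at most $n$ irreducible components. So if $z\notin W$ and $\hX\cap(z+W_\C)$ has $n$ isolated points, then it has no other point and $W_\C\cap\hX=\{0\}$.
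\end{enumerate}
\end{fact}

\subsection{Centers}
By definition, $W$ is a center if and only if $W_\C\cap\hX=\{0\}$ and the fibers of $\pi_W|_{\hX}$ over real points are real. Since $\hX$ is stable under multiplication by $i$, this amounts to a single condition (see \cite[Prop.~1.3]{KV19}):
\begin{equation}\label{e:center}
W\text{ is a center of }X\iff W\cap\im\hX=\{0\}.
\end{equation}

\begin{fact}[{\cite[Sect.~3]{SV18}}]\label{f:SV}
If $V$ is a center of $X$, then so is every $W\in C(V)$.
\end{fact}

We recall the argument. By Lemma~\ref{l:chain}.(1), it suffices to treat a photon segment $\eta\wedge[u_0,u_1]\subset\tC(v)$ whose initial plane $W_0$ is a center. Let $W_1$ be its final plane and $A$ the subspace represented by $\eta$. The image of $\hX$ in $E_\C/A_\C$ is a real hypersurface $\{P=0\}$. The polynomial $P$ is hyperbolic in the direction $u_0$ and does not vanish on $[u_0,u_1]$. By G\aa rding's theorem it is hyperbolic in the direction $u_1$. Hence if $x\in\hX$ and $\im x\in W_1$, then $\im x\in A\subset W_0$, and so $\im x=0$.

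\section{Tangent planes and convexity}\label{s:tangent}

In this section, $V$ is a center of $X$, and we write $\tC=\tC(v)$ and $K=K(v)$.

\subsection{Tangent cones}
The first point of the next lemma is classical for hypersurfaces \cite{ABG70}. At smooth points it is due to Kummer--Shamovich \cite{KS20}.

\begin{lem}\label{l:cone}\
\begin{enumerate}
\item For $p\in\hX(\R)$ and $W\in C(V)$, one has $W\cap\im Z_p=\{0\}$. In particular, if $p$ is a smooth point, then $W$ is transverse to the real tangent plane at $p$.
\item The smooth real points of $\hX$ are dense in $\hX(\R)$.
\end{enumerate}
\end{lem}

\begin{proof}
The nonzero vectors of the planes of $C(V)$ form an open subset of $E$. By Fact~\ref{f:SV} and \eqref{e:center}, this set is disjoint from $\im\hX$, hence from its closure. For real $p$ and $t$, one has $\im((x-p)/t)=\im(x/t)$. So $\im Z_p$ is contained in that closure, which gives (1).

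The image of the singular locus under $\pi_V$ is a proper algebraic subset, so the real points outside it are dense in $E/V$. Their preimages in $\hX$ are smooth and real. As $\pi_V|_{\hX}$ is open, these preimages are dense in $\hX(\R)$.
\end{proof}

\begin{lem}\label{l:K}
One has $\conv\tC\subset K$. Moreover, if $w\in K\cap\D$, then $W\cap\hX(\R)=\{0\}$, and $W$ is transverse to $\hX$ at every smooth real point $p\neq0$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:cone}.(1), the form attached to a tangent plane does not vanish on the connected set $\tC$, so it is positive there. Every $\tau\in\T$ is thus nonzero and nonnegative on $\tC$. By Lemma~\ref{l:chain}.(2) it is positive on $\tC$. Hence $\tC\subset K$, and $K$ is convex.

Transversality at smooth points holds by definition of $K$. A smooth point of a cone belongs to its own tangent plane. So, by Lemma~\ref{l:cone}.(2), every real point of $\hX$ belongs to a plane $T$ such that $\pm\tau_T\in\T$. Such a plane meets $W$ only at $0$.
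\end{proof}

\subsection{Proof of Theorem~\ref{t:comp}}
The set $\tC$ is connected, open in $\D$ and contained in $K$. We must show that it is closed in $K\cap\D$. Let $w_j\in\tC$ converge to $w\in K\cap\D$. It is enough to prove that $W_\C\cap\hX=\{0\}$.

The real singular locus of $\hX$ has dimension at most $k$, and $\dim E/W=k+1$. So we can choose $z\in E\smallsetminus W$ such that $z+W$ contains no singular point of $\hX$. Since $W_j$ is a center, $\hX\cap(z+W_{j,\C})$ consists of $n$ real points, counted with local degrees. These points stay bounded as $j\to\infty$. Otherwise, after normalization, they would accumulate on a nonzero vector of $W\cap\hX(\R)$, contradicting Lemma~\ref{l:K}.

After extraction, they converge to points of $\hX(\R)\cap(z+W)$. At each limit point, $\hX$ is smooth and transverse to $W$. Near such a point, $z+W_{j,\C}$ therefore meets $\hX$ exactly once, and transversally, for large $j$. Hence the $n$ limits are distinct, and they are isolated in $\hX\cap(z+W_\C)$. Fact~\ref{f:std}.(3) gives $W_\C\cap\hX=\{0\}$. \qed

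\subsection{The extendably convex cases}
The following sign argument is in the spirit of \v Sver\'ak's treatment of connected sets of $2\times2$ matrices \cite{Sve93}.

\begin{lem}\label{l:meet}
Assume that $2\ell\leq d+1$, and let $w\in\conv\tC\cap\D$. Then there exists $v'\in\tC$ such that $V'+W\neq E$.
\end{lem}

\begin{proof}
This is automatic if $2\ell<d+1$. If $2\ell=d+1$, write $w=\sum c_iv_i$ with $c_i>0$ and $v_i\in\tC$. Then $\sum c_i\,w\wedge v_i=w\wedge w=0$ in $\Lambda^{d+1}E\simeq\R$. Since $\tC$ is connected, the function $v'\mapsto w\wedge v'$ vanishes somewhere on $\tC$.
\end{proof}

\begin{cor}\label{c:yes}
If $k=0$, $k=d-1$ or $(k,d)=(1,3)$, then $C(V)$ is extendably convex.
\end{cor}

\begin{proof}
In the first two cases $\D=\Lambda^\ell E\smallsetminus\{0\}$, so $\tC=K$ by Theorem~\ref{t:comp}.

In the third case, let $w\in\conv\tC\cap\D$ and let $v'$ be given by Lemma~\ref{l:meet}. The $2$-planes $V'$ and $W$ of $\R^4$ share a nonzero vector $a$, so $v'=a\wedge u_0$ and $w=a\wedge u_1$. The segment $[v',w]$ lies in $K$, which does not contain $0$. It is thus a photon segment of $K\cap\D$. By Theorem~\ref{t:comp}, one has $w\in\tC$.
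\end{proof}

\section{Counterexamples}\label{s:counter}

In this section $N\geq5$ and $E=\R^N$.

\subsection{Winding numbers}
To a $2\times N$ real matrix $B$ with columns $b_1,\dots,b_N$ we associate the bivector
\[
\beta(B)=\sum_{i<j}\det(b_i,b_j)\,e_i\wedge e_j .
\]
We extend the columns to all $j\in\Z$ by the rule $b_{j+N}=-b_j$. Denoting the coordinates of $\Lambda^2\R^N$ by $p_{ij}$, consider the open convex cone
\[
\mathcal O=\{p_{12}>0,\ p_{23}>0,\ \dots,\ p_{N-1,N}>0,\ p_{1N}>0\}.
\]
One has $\beta(B)\in\mathcal O$ if and only if the angle $\alpha_j$ from $b_j$ to $b_{j+1}$ lies in $(0,\pi)$ for all $j$. In that case $\alpha_1+\dots+\alpha_N=\nu\pi$ for an odd integer $\nu$ with $0<\nu<N$. Winding numbers of this kind also appear in \cite{ATT18}.

The bivector $\beta(B)$ determines $B$ up to $\mathrm{SL}(2,\R)$, so $\nu$ depends only on $\beta(B)$. Let $\mathcal P_\nu\subset\mathcal O$ be the set of decomposable bivectors with a given value of $\nu$. The corresponding matrices are parametrized by the direction of $b_1$, the lengths $|b_j|$, and a nonempty convex set of angles $(\alpha_j)$. They therefore form a path-connected set. Since $\nu$ is locally constant, the $\lfloor N/2\rfloor$ sets $\mathcal P_\nu$ are the connected components of the set of decomposable elements of $\mathcal O$.

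\begin{lem}\label{l:wind}
One has $\conv\mathcal P_3=\mathcal O$.
\end{lem}

\begin{proof}
Fix $1\leq i<j\leq N$. These two indices divide the $N$ angles into two nonempty groups: $\alpha_i,\dots,\alpha_{j-1}$, and the others. Since $N\geq5$, one group has at least three elements. Distribute a total of $5\pi/2$ equally in that group, and a total of $\pi/2$ equally in the other. All angles lie in $(0,\pi)$, their sum is $3\pi$, and $\sin(\alpha_i+\dots+\alpha_{j-1})=1$. Take $|b_i|=|b_j|=1$, and let the other lengths tend to $0$. This shows that $e_i\wedge e_j\in\overline{\mathcal P_3}$.

If $i$ and $j$ are not cyclically adjacent, both groups have at least two elements. Giving each group a total of $3\pi/2$, we obtain in the same way $-e_i\wedge e_j\in\overline{\mathcal P_3}$.

These vectors generate the cone $\overline{\mathcal O}$. Thus the convex cone $\conv\mathcal P_3$ is dense in $\mathcal O$. A convex set contains the interior of its closure, so $\conv\mathcal P_3=\mathcal O$.
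\end{proof}

\subsection{Codimension two}

\begin{prop}\label{p:arr}
The variety $X=\bigcup_{j\in\Z/N\Z}\{x_j=x_{j+1}=0\}\subset\PP^{N-1}$ has a hyperbolicity domain that is not extendably convex.
\end{prop}

\begin{proof}
The set $\im\hX$ is the union of the real subspaces $\{x_j=x_{j+1}=0\}$. So a real $2$-plane is a center if and only if it is disjoint from $X$, that is, if and only if its coordinates $p_{12},\dots,p_{N-1,N},p_{1N}$ are nonzero. Hence $\tC(v)=\mathcal P_3$ for $v\in\mathcal P_3$. By Lemma~\ref{l:wind}, the convex hull of this set contains $\mathcal P_1$.
\end{proof}

\subsection{Elliptic normal curves}
We now use the kernel of $B$ instead of its row space. The Hodge star identifies $\Lambda^{N-2}\R^N$ linearly with $\Lambda^2\R^N$, and under this identification $\beta(B)$ represents $\ker B$.

For $0<q<1$ and $1\leq j\leq N$, set
\[
\theta_j(z)=\sum_{r\in\Z}(-1)^r q^{(j+Nr)^2}z^{j+Nr}\qquad(z\in\C^*).
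\]
These functions form a basis of the holomorphic solutions of $\theta(q^{2N}z)=-q^{-N^2}z^{-N}\theta(z)$. They are thus a basis of the sections of a line bundle of degree $N$ on $\C^*/q^{2N\Z}$, and they embed this curve as a smooth real elliptic normal curve $X_q\subset\PP^{N-1}$ of degree $N$. The images of $\R_{>0}$ and $\R_{<0}$ are two disjoint circles $S_+$ and $S_-$ of real points.

\begin{lem}\label{l:theta}
Let $\mathcal B$ be a compact set of matrices $B$ such that $\beta(B)\in\mathcal O$. If $q$ is small enough, then $\ker B$ is a center of $X_q$ for every $B\in\mathcal B$. Moreover, if $\beta(B)\in\mathcal P_\nu$, then the map $S_+\to\PP^1(\R)$ induced by $B$ has degree $\pm\nu$.
\end{lem}

\begin{proof}
One has $\sum_{j=1}^N\theta_j(z)b_j=\sum_{j\in\Z}q^{j^2}z^jb_j$. For $z=\pm q^{-2s}$ with $s\in\R$, this vector is a positive multiple of
\[
c_\pm(s)=\sum_{j\in\Z}q^{(j-s)^2}b_j^\pm,\qquad\text{where } b^\pm_j=(\pm1)^jb_j .
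\]
The circle $S_\pm$ is traversed once as $s$ runs over $[0,N]$.

Let $s\in[j,j+1]$ and $h\geq1$. The weight of $b^\pm_{j-h}$ is at most $q^{h^2}$ times that of $b^\pm_j$. The weight of $b^\pm_{j+1+h}$ is at most $q^{h^2}$ times that of $b^\pm_{j+1}$. So $c_\pm(s)$ is a positive multiple of a point within $O(q)$ of the segment $[b_j^\pm,b_{j+1}^\pm]$, and $c_\pm(j)=b_j^\pm+O(q)$. These estimates are uniform on $\mathcal B$, and the segment avoids the origin.

For small $q$, it follows that $c_\pm$ does not vanish. Its argument varies on $[j,j+1]$ by $\alpha_j+O(q)$ for $c_+$, and by $\alpha_j-\pi+O(q)$ for $c_-$. The total variation over $[0,N]$ is a multiple of $\pi$, because $c_\pm(N)$ is proportional to $c_\pm(0)$. It is thus equal to $\nu\pi$ for $c_+$, and to $(\nu-N)\pi$ for $c_-$.

Consequently, the map $X_q\to\PP^1$ defined by $B$ takes each real value at least $\nu$ times on $S_+$ and at least $N-\nu$ times on $S_-$. Its degree is $N$ minus the number of base points of the pencil. Hence there is no base point, and all preimages of real points are real.
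\end{proof}

\begin{prop}\label{p:ell}
For small $q$, the curve $X_q$ has a hyperbolicity domain whose convex hull meets at least $\lfloor N/2\rfloor$ distinct hyperbolicity domains. In particular, this domain is not extendably convex.
\end{prop}

\begin{proof}
For each odd $\nu\in(0,N)$, choose a matrix $B_\nu$ with $w_\nu:=\beta(B_\nu)\in\mathcal P_\nu$. By Lemma~\ref{l:wind}, all the $w_\nu$ lie in the convex hull of a finite subset of $\mathcal P_3$. This subset is contained in $\beta(\Gamma)$ for some compact connected set $\Gamma$ of matrices with $\beta(\Gamma)\subset\mathcal P_3$.

Apply Lemma~\ref{l:theta} to the union of $\Gamma$ and the $B_\nu$. For small $q$, the connected set $\beta(\Gamma)$ consists of centers of $X_q$, so it lies in a single set $\tC(v)$. Each $w_\nu$ is then a center that belongs to $\conv\tC(v)$. As in \cite{KSh20}, the absolute value of the degree of the projection on $S_+$ is constant on each hyperbolicity domain. It equals $\nu$ at $w_\nu$, so the planes $W_\nu$ belong to distinct domains.
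\end{proof}

\subsection{End of the proof of Theorem~\ref{t:main}}\label{s:end}
Point (3) is Proposition~\ref{p:ell} with $N=d+1$. The pairs not covered by point (1) are those with $\ell=2$ and $k\geq2$, and those with $\ell\geq3$ and $k\geq1$. Proposition~\ref{p:arr} with $N=k+3$ treats the first family.

For the second family, take $X=X_q$ and $v$ as in Proposition~\ref{p:ell}, with $N=\ell+2$. Let $X'$ be the irreducible variety with cone $\hX\times\C^{k-1}$. An $\ell$-plane of $E\oplus\R^{k-1}$ is disjoint from $X'$ if and only if it projects isomorphically onto a plane disjoint from $X$, and $V$ is a center of $X'$ by \eqref{e:center}. Let $\tC'(v)$ be the corresponding set for $X'$. The inclusion of $E$ sends $\tC(v)$ into $\tC'(v)$, and the projection onto $E$ sends $\tC'(v)$ into $\tC(v)$. So a decomposable vector of $\conv\tC(v)\smallsetminus\tC(v)$ also belongs to $\conv\tC'(v)\smallsetminus\tC'(v)$. \qed

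\section{Hyperbolicity on the convex hull}\label{s:hull}

We now prove Theorem~\ref{t:hull}, keeping the notation of Section~\ref{s:tangent}.

\subsection{Curves and smooth real loci}

\begin{lem}\label{l:curves}
If $k\leq1$, then every $w\in\conv\tC\cap\D$ represents a center.
\end{lem}

\begin{proof}
By Lemma~\ref{l:K}, the plane $W$ contains no nonzero real point of $\hX$. If $k=0$, all points of $X$ are real, and we conclude by \eqref{e:center}.

Let $k=1$, and let $x\in\hX$ represent a nonreal point of $X$. The $2$-plane $L=\langle\re x,\im x\rangle=\im(\C x)$ is contained in $\im\hX$. So the form $\tau_L$ does not vanish on $\tC$. It has constant sign there, whence $\tau_L(w)\neq0$ and $W\cap L=\{0\}$. The set $\im\hX$ is the union of $\hX(\R)$ and of these planes $L$, so \eqref{e:center} applies again.
\end{proof}

For irreducible curves, Lemma~\ref{l:curves} also follows from the linear matrix inequality of \cite{SV18}. The next lemma uses the covering argument by which Kummer--Shamovich \cite{KS20} describe the topology of smooth hyperbolic varieties.

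\begin{lem}\label{l:smooth}
If $k\geq2$ and all real points of $X$ are smooth, then every $w\in K\cap\D$ represents a center.
\end{lem}

\begin{proof}
By Lemma~\ref{l:K}, the map $\pi_W:\hX(\R)\smallsetminus\{0\}\to(E/W)\smallsetminus\{0\}$ is a proper local diffeomorphism, hence a covering. Its base is simply connected, since $k\geq2$. The number of sheets is therefore the number of connected components of $\hX(\R)\smallsetminus\{0\}$, which does not depend on $W$. For $W=V$ it is equal to $n$. So for every real $z\notin W$, the set $\hX\cap(z+W_\C)$ has $n$ isolated real points. We conclude by Fact~\ref{f:std}.(3).
\end{proof}

\begin{rmk}
Lemma~\ref{l:smooth} fails for $k=1$. On the twisted cubic, the pencil spanned by $t^3+t$ and $t^2+2$ has Wronskian $t^4+5t^2+2$, so it satisfies all the tangent inequalities. It is not a center, because $t^2+2$ has nonreal roots.
\end{rmk}

\subsection{Local analysis at singular points}
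Assume that $k\geq2$. We call a \emph{real sheet} the image of a local holomorphic section of $\pi_V$ that is defined near a real point and is real on real points. Let $\Delta\subset E_\C/V_\C$ be a reduced real algebraic hypersurface over whose complement $\pi_V|_{\hX}$ is an unramified covering. The semialgebraic set
\[
\Sigma:=\hX(\R)\cap\pi_V^{-1}(\operatorname{Sing}\Delta)
\]
is closed and has dimension at most $k-1$. The following lemma is a version of the classical Puiseux argument for the roots of a hyperbolic polynomial.

\begin{lem}\label{l:sheets}
Near every point of $\hX(\R)\smallsetminus\Sigma$, the set $\hX$ is a finite union of real sheets. If $w\in K\cap\D$, these sheets are transverse to $W$ at their real points.
\end{lem}

\begin{proof}
The first claim is clear over the complement of $\Delta$. At a smooth real point of $\Delta$, choose holomorphic coordinates $(s,u)$, compatible with conjugation, in which $\Delta=\{s=0\}$. Over a small polydisc, each connected component of the covering is parametrized injectively by a bounded holomorphic map $x(\sigma,u)$, where $s=\sigma^r$ and $\sigma\neq0$. This map extends to $\sigma=0$, and we write $x=\sum_j a_j(u)\sigma^j$.

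Since $V$ is a center, $x(\sigma,u)$ is real whenever $\sigma^r$ and $u$ are real. Taking $\sigma\in\R$ and then $\sigma\in e^{i\pi/r}\R$, we see that both $a_j(u)$ and $e^{i\pi j/r}a_j(u)$ are real for real $u$. Thus $a_j=0$ unless $r$ divides $j$. Injectivity forces $r=1$, which proves the first claim.

The real tangent planes of the sheets are limits of tangent planes at smooth real points of $\hX$. Their forms belong to $\T$ up to sign, which gives the second claim.
\end{proof}

\begin{lem}\label{l:local}
Let $w\in K\cap\D$ and $p\in\hX(\R)\smallsetminus\{0\}$. Assume that $W\cap\im Z_p=\{0\}$. Then $p$ has a neighborhood $U$ in $\hX$ in which every point with real image under $\pi_W$ is real.
\end{lem}

\begin{proof}
Write $Z=Z_p$. By assumption and by Lemma~\ref{l:cone}.(1), both $W$ and $V$ are centers of the variety with cone $Z$. In particular $W_\C\cap Z=\{0\}$. We can thus choose $U$, stable under conjugation, such that $\pi_W$ is a proper branched covering from $U$ onto a ball $Q$ centered at $\pi_W(p)$, and such that for some constant $c$,
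\begin{equation}\label{e:lip}
|x-p|\leq c\,|\pi_W(x-p)|\qquad\text{for all }x\in U .
\end{equation}

For real $z\in Q$, count the real points of $U$ above $z$ with their local degrees. By Lemma~\ref{l:sheets}, this number is locally constant outside $\pi_W(\Sigma)$: each real sheet contributes one real point to each nearby real fiber, and nonreal points remain nonreal. The map $\pi_W$ is proper on $\hX(\R)$, so $\pi_W(\Sigma)$ is a closed semialgebraic set of codimension at least $2$. It does not disconnect the real part of $Q$, so the count is constant outside it.

It therefore suffices to find a nonempty open set of real points of $Q$ whose fibers in $U$ are real. Indeed, the fibers over a dense set of real points are then real. Since $\pi_W|_U$ is open, so are the fibers over all real points.

Set $X_t=(\hX-p)/t$ for $t>0$. The map $\pi_V|_{X_t}$ is unramified outside $(\Delta-\pi_V(p))/t$. As $t\to0$, these sets accumulate only on the tangent cone $\Delta_0$ of $\Delta$ at $\pi_V(p)$, which is empty if $\pi_V(p)\notin\Delta$. Both $\pi_V$ and $\pi_W$ are finite on $Z$. So we can choose a real $z$ such that the points $y_1,\dots,y_r$ of $Z\cap\pi_W^{-1}(z)$ are smooth points of $Z$ and satisfy $\pi_V(y_i)\notin\Delta_0$. These points are real. By Lemma~\ref{l:cone}.(1) applied to $Z$, both $V$ and $W$ are transverse to $Z$ at each $y_i$.

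Near $y_i$, the cone $Z$ is thus a real sheet over a ball $Q_i$ whose closure is disjoint from $\Delta_0$. For small $t$, the part of $X_t$ lying in a thin tube around this sheet is an unramified covering of $Q_i$. It is therefore a union of sheets, and these are real because $V$ is a center. They converge uniformly to the sheet of $Z$, hence in the $C^1$ topology over smaller balls. Each of them then meets $\pi_W^{-1}(z)$ near $y_i$ at a single point, and transversally. By uniqueness, this point is real.

Finally, by \eqref{e:lip}, the points $(x-p)/t$ with $x\in U$ and $\pi_W(x)=\pi_W(p)+tz$ accumulate only on the $y_i$ as $t\to0$. For small $t$, the fiber of $U$ over $\pi_W(p)+tz$ is thus real, and near its points $U$ is a union of real sheets transverse to $W$. The fibers over nearby real points are then real as well.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t:hull}}
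Lemmas~\ref{l:K}, \ref{l:curves} and~\ref{l:smooth} give case (1) and the last assertion. We prove cases (2) and (3) by induction on $k$, with $\ell$ fixed. By Lemma~\ref{l:curves}, we may assume that $k\geq2$. Let $w\in\conv\tC\cap\D$.

Let $p\in\hX(\R)\smallsetminus\{0\}$, so that $p\notin W$ by Lemma~\ref{l:K}. Since $\hX$ is a cone, $Z_p$ is invariant under translation by $\C p$. The quotient $Z_p/\C p$ is the cone over a real variety $X_p$ of dimension $k-1$ and codimension $\ell$. By Lemma~\ref{l:cone}.(1), the linear map $\Lambda^\ell E\to\Lambda^\ell(E/\R p)$ sends $\tC$ to a connected set of centers of $X_p$. It sends $w$ to a nonzero decomposable vector in the convex hull of this set. By induction, that vector is a center of $X_p$. Hence $W\cap\im Z_p=\{0\}$ for every real $p\neq0$.

By Fact~\ref{f:std}.(2), the local degree of $\pi_W|_{\hX}$ at every such point $p$ is $m(p)$. The map $\pi_W$ is proper on $\hX(\R)$, so its real fibers are finite. By Lemma~\ref{l:local}, the function
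\[
z\longmapsto\sum_{p\in\hX(\R),\ \pi_W(p)=z}m(p)
\]
is locally constant on $(E/W)\smallsetminus\{0\}$. It is thus equal to a constant $n_W$. For $V'\in C(V)$, the same sum is equal to $n$.

We compare $n_W$ with $n$ by integration with respect to the Euler characteristic. Let $S$ be the intersection of $\hX(\R)$ with the unit sphere of $E$. The function $m$ is constructible and invariant under scaling. Let $H\subset E$ be a subspace containing $W$ such that $\dim H/W$ is odd. The map induced by $\pi_W$ sends $S\cap H$ to the unit sphere of $H/W$, whose Euler characteristic is $2$, and the sum of $m$ over each fiber is $n_W$. The Fubini theorem for Euler integrals \cite{Vir88} gives
\[
\int_{S\cap H}m\,d\chi=2n_W .
\]
If $H$ also contains some $V'\in C(V)$, the same computation with $\pi_{V'}$ shows that this integral equals $2n$.

Such a subspace $H$ exists. If $k$ is even, take $H=E$. If $k$ is odd, then $k\geq3$, so we are in case (3) and $\ell\leq4\leq k+1$. This means that $2\ell\leq d+1$. By Lemma~\ref{l:meet}, some hyperplane $H$ contains both $W$ and a plane $V'\in C(V)$, and $\dim H/W=k$ is odd. In both cases we obtain $n_W=n$.

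For generic real $z$, all real points of $\hX$ above $z$ are smooth, so there are $n$ of them, and they are isolated in their fiber. By Fact~\ref{f:std}.(3), one has $W_\C\cap\hX=\{0\}$. Every fiber of $\pi_W|_{\hX}$ then has $n$ points counted with local degrees. Over a nonzero real point, the real points already account for $n_W=n$ of them. Hence $W$ is a center. \qed

\end{document}
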